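\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\E{{\mathbf E}}
\def\one{{\mathbf 1}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Teissier's inequality with mean polar quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teissier's inequality bounds the Arnold exponent of an isolated hypersurface singularity from below, using the largest polar quotient of each general linear section. We conjecture that each largest quotient can be replaced by the mean one, which is a ratio of sectional Milnor numbers. We prove this when the log canonical threshold is at most $1/(n+4)$, where $n$ is the number of variables, and thus for every singularity of multiplicity at least $n(n+4)$. For an arbitrary isolated singularity of multiplicity $m$, we prove it up to the factor $1-2/\sqrt m$, uniformly in $n$.
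\end{abstract}

\maketitle

\section{The statement of the results}

Let $f\in\C[x_1,\ldots,x_n]$, with $n\geq 2$ and $f(0)=0$, have an isolated critical point at the origin. By finite determinacy, everything below also applies to holomorphic germs. We write $\frm$ for the ideal of the origin, $J_f$ for the Jacobian ideal, $\sigma(f)$ for the Arnold exponent (also called the minimal exponent), and $\lct(f)=\min\{\sigma(f),1\}$ for the log canonical threshold at $0$; see \cite[Section~9]{Kollar}.

Let $f^{(i)}$ be the restriction of $f$ to a general $i$-dimensional linear subspace and let $\mu^{(i)}$ be its Milnor number, with $\mu^{(0)}=1$. To each branch of the general polar curve of $f^{(i)}$, Teissier \cite{Te1} attached positive integers $e_j$ and $m_j$, such that $\sum_je_j=\mu^{(i)}$ and $\sum_jm_j=\mu^{(i-1)}$. The numbers $e_j/m_j$ are the \emph{polar quotients} of $f^{(i)}$. The largest one, denoted by $\theta_i$, is the \L ojasiewicz exponent of the gradient of $f^{(i)}$. Teissier conjectured in \cite{Te3} that
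\begin{equation}\label{eq_Teissier}
\sigma(f)\geq\frac{1}{1+\theta_1}+\ldots+\frac{1}{1+\theta_n}.
\end{equation}
Loeser \cite{Loeser} proved this with the $\theta_i$ rounded up, Elduque and Musta\c t\u a \cite{EM} proved the version for log canonical thresholds, and Dirks and Musta\c t\u a \cite{DM} proved it in general.

A single branch with a large polar quotient is enough to make a term of (\ref{eq_Teissier}) negligible. We are interested in what happens when $\theta_i$ is replaced by the \emph{mean polar quotient}
$$q_i:=\frac{\mu^{(i)}}{\mu^{(i-1)}}=\frac{\sum_je_j}{\sum_jm_j}\leq\theta_i.$$
By Teissier's log convexity theorem \cite{Te2}, we have
\begin{equation}\label{eq_convex}
1\leq \mult_0(f)-1=q_1\leq q_2\leq\ldots\leq q_n.
\end{equation}
We propose the following strengthening of (\ref{eq_Teissier}).

\begin{conj}\label{conj1}
For every $f$ as above, we have
$$\sigma(f)\geq T(f):=\sum_{i=1}^n\frac{1}{1+q_i}=\sum_{i=1}^n\frac{\mu^{(i-1)}}{\mu^{(i-1)}+\mu^{(i)}}.$$
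\end{conj}

This is the counterpart for hypersurfaces of the inequality $\lct(\fra)\geq\sum_ie_{i-1}(\fra)/e_i(\fra)$ of Demailly and Pham \cite{DP}, in which $\fra$ is an $\frm$-primary ideal and the $e_i(\fra)$ are its mixed multiplicities. Their inequality has been applied to Jacobian ideals before. Kim \cite{Kim} used it to prove (\ref{eq_Teissier}) with $\lct(\frm J_f)$ in place of $\sigma(f)$. Combined with the bound $\sigma(f)\geq\lct(f,J_f^2)$ of Cluckers, Koll\'ar, and Musta\c t\u a \cite{CKM}, it gives $\sigma(f)\geq\frac12\sum_i1/q_i$, which misses the conjecture by a factor close to $2$ when the multiplicity is large.

By convexity, we have $T(f)\geq n/(1+\mu^{1/n})$, where $\mu=\mu^{(n)}$. Musta\c t\u a \cite{Mustata2} showed that this smaller number is a lower bound for $\lct(\frm J_f)$. Svoray \cite{Svoray} conjectured a bound for $F$-pure thresholds in terms of the same number, and proved it in several cases, including plane curves and semi-quasihomogeneous singularities.

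Our main result establishes the conjecture, in every dimension, for all singularities of large enough multiplicity.

\begin{thm}\label{thm_sharp}
If $\lct(f)\leq\frac{1}{n+4}$, then
$$\sigma(f)=\lct(f)\geq\sum_{i=1}^n\frac{1}{1+q_i}.$$
If equality holds, then in suitable local coordinates $f$ is semi-quasihomogeneous of degree $1$, with weights $1/(1+q_i)$. In particular, Conjecture~\ref{conj1} holds if $\mult_0(f)\geq n(n+4)$.
\end{thm}

Our second result needs no hypothesis. In particular, it covers rational singularities, for which $\sigma(f)>1$ is not a log canonical threshold of $f$.

\begin{thm}\label{thm_general}
For every $f$ as above, of multiplicity $m$, we have
$$\sigma(f)\geq\sum_{i=1}^n\frac{1}{(1+\sqrt{q_i})^2}\geq\Big(1-\frac{2}{\sqrt m}\Big)\,T(f).$$
\end{thm}

We do not prove Conjecture~\ref{conj1} in full: when $\lct(f)>1/(n+4)$, we obtain only the slightly smaller terms in Theorem~\ref{thm_general}.

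The arguments in \cite{Loeser}, \cite{EM}, and \cite{DM} use a family with constant Milnor number, and the constancy depends on all the polar quotients being bounded by the exponent that appears in the family. We therefore argue differently. For Theorem~\ref{thm_sharp}, we take a valuation computing $\lct(f)$ and degenerate its valuation ideals to monomial ideals, following \cite{dFEM}, \cite{Mustata1}, and \cite{DP}. When the valuation is not monomial, we lose something in estimating the derivatives of $f$, but we gain something in estimating colengths. Using multiplier ideals, we find coordinates in which the loss is bounded in terms of the gain. This step is a quantitative relative of the results on the equality case of the Demailly--Pham inequality in \cite{Bivia}, \cite{Baily}, and \cite{Monomial}. For Theorem~\ref{thm_general}, we use steepest descent to place the Lefschetz thimbles near the set where $\nabla f$ is small, at all scales simultaneously. A large period then produces large families of arcs along which $\nabla f$ has high order, and these force the $\mu^{(i)}$ to be large. Neither proof uses Hodge theory.

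\begin{rmk}
The main result of \cite{DM} is the inequality $\sigma(f^{(i)})\geq\sigma(f^{(i-1)})+1/(1+\theta_i)$. Combining it with Theorem~\ref{thm_sharp} for $f^{(k)}$, we see that for any $n$, if $\mult_0(f)\geq k(k+4)$, then $\theta_1,\ldots,\theta_k$ can be replaced in (\ref{eq_Teissier}) by $q_1,\ldots,q_k$.
\end{rmk}

\section{Proof of the sharp bound}

For $u\in\R^n_{\geq0}$, we put $|u|=\sum_iu_i$. The standard basis of $\R^n$ is denoted by $e_1,\ldots,e_n$ and we put $\one=\sum_ie_i$. We identify $\R^k$ with the span of $e_1,\ldots,e_k$. For the facts about multiplier ideals that we use, see \cite[Chapter~9]{Lazarsfeld}.

We order the monomials by declaring that $x^u\prec x^{u'}$ if the last nonzero entry of $u'-u$ is positive. For a nonzero function $g$, let $\ini(g)$ be the smallest monomial that appears in $g$. For an ideal $\fra$, let $\ini(\fra)$ be the monomial ideal spanned by the $\ini(g)$, for nonzero $g\in\fra$. The following consequence of the Restriction Theorem is standard.

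\begin{lem}\label{lem_initial}
If $\fra$ is $\frm$-primary and $t>0$, then $\cJ\big(\ini(\fra)^t\big)\subseteq\ini\big(\cJ(\fra^t)\big)$.
\end{lem}

\begin{proof}
Choose $d$ such that both $\fra$ and $\cJ(\fra^t)$ contain $\frm^d$, and choose positive integer weights that induce $\prec$ on the monomials of degree $<d$. The corresponding $\C^*$-action gives flat families of ideals $\mathfrak A$ and $\mathfrak J$ on $\C^n\times\C$, whose fibers over $1$ are $\fra$ and $\cJ(\fra^t)$, and whose fibers over $0$ are their initial ideals. The ideals $\cJ(\mathfrak A^t)$ and $\mathfrak J$ agree over $\C^*$, hence flatness gives $\cJ(\mathfrak A^t)\subseteq\mathfrak J$. By \cite[Theorem~9.5.1]{Lazarsfeld}, the restriction of $\cJ(\mathfrak A^t)$ to the fiber over $0$ contains $\cJ\big(\ini(\fra)^t\big)$.
\end{proof}

\begin{setup}\label{setup1}
We choose the linear coordinates such that for every $k$, the restriction of $f$ to $L_k=(x_{k+1}=\ldots=x_n=0)$ has Milnor number $\mu^{(k)}$. We assume that $c:=\lct(f)<1$. Since the singularity is isolated, $c$ is computed by a prime divisor $E$ over the origin. We put $N=\ord_E(f)$ and $v=\frac1N\ord_E$, so that $v(f)=1$ and $v$ has log discrepancy $c$.

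For a positive integer $p$, let $\fra_p=\{g\mid v(g)\geq p\}$ and let $P_p$ be the Newton polyhedron of $\ini(\fra_p)$. Since $P_p+P_{p'}\subseteq P_{p+p'}$, the set $P=\bigcup_p\frac1pP_p$ is convex. We put $\nu(0)=0$ and
$$\nu(u)=\sup\{t>0\mid u\in tP\}\quad\text{for}\quad u\in\R_{\geq0}^n\smallsetminus\{0\}.$$
The function $\nu$ is homogeneous of degree $1$ and superadditive, hence concave and nondecreasing in each variable. We have $\nu(u)\geq|u|/N$, since $\frm^N\subseteq\fra_1$. Furthermore, if $x^u\in\ini(\fra_p)$, then $\nu(u)\geq p$.
\end{setup}

\begin{lem}\label{lem_coord}
In Set-up~\ref{setup1}, we have $\nu(\one)\leq c$, and thus $\nu$ is finite. Moreover, there are local coordinates $y_1,\ldots,y_n$ at $0$ such that each $L_k$ is defined by $y_{k+1},\ldots,y_n$ and
$$v(y_j)\geq\nu(\one+e_j)-c\quad\text{for all}\quad j.$$
\end{lem}

\begin{proof}
Let $u\in\Z^n_{\geq0}$ and $0<t<\nu(\one+u)$. Then $\one+u$ lies in the interior of $\frac tpP_p$ for some $p$. Howald's formula \cite[Theorem~9.3.27]{Lazarsfeld} gives $x^u\in\cJ\big(\ini(\fra_p)^{t/p}\big)$. By Lemma~\ref{lem_initial}, there is $g\in\cJ(\fra_p^{t/p})$ with $\ini(g)=x^u$. The definition of multiplier ideals implies that $v(g)+c>t$.

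If $u=0$, then $g$ is a unit, and we get $\nu(\one)\leq c$. If $u=e_j$, we take $t$ close to $\nu(\one+e_j)$. Since $v$ is discrete, we obtain $y_j$ with $\ini(y_j)=x_j$ that satisfies the stated inequality. All monomials in $x_1,\ldots,x_{j-1}$ precede $x_j$, hence $y_j\in(x_j,\ldots,x_n)$, and $x_j$ appears in $y_j$. Therefore $(y_{k+1},\ldots,y_n)=(x_{k+1},\ldots,x_n)$ in $\cO_{\C^n,0}$ for $0\leq k<n$.
\end{proof}

\begin{lem}\label{lem_count}
With the above notation, let $\ell_i=c-\sum_{j\neq i}v(y_j)$, so that $\ell_i\leq c<1$. For every $k$, we have
$$\mu^{(k)}\geq\prod_{i=1}^k(1-\ell_i)\cdot\int_{\R^k_{\geq0}}e^{-\nu(u)}du.$$
\end{lem}

\begin{proof}
Let $g_i=\partial f/\partial y_i$ and let $z$ be an equation of $E$ at its generic point. For every nonzero function $h$, the form $dh$ is a section of $z^{\ord_E(h)}\Omega^1(\log E)$. The form $dy_1\wedge\ldots\wedge dy_n$ generates $z^{Nc}\Omega^n(\log E)$. Since $df\wedge\bigwedge_{j\neq i}dy_j=\pm g_i\,dy_1\wedge\ldots\wedge dy_n$, we get
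$$v(g_i)+c\geq1+\sum_{j\neq i}v(y_j),\quad\text{that is,}\quad v(g_i)\geq1-\ell_i.$$

We now estimate $d_p=\dim_\C(\cO_{L_k,0}/\fra_p\cO_{L_k,0})$ in two ways. The restrictions of $g_1,\ldots,g_k$ generate the Jacobian ideal of $f\vert_{L_k}$. Hence this quotient is spanned by the products $hg_1^{r_1}\cdots g_k^{r_k}$, where $h$ runs over representatives of a basis of the Milnor algebra of $f\vert_{L_k}$ and $\sum_ir_i(1-\ell_i)<p$. It follows that
$$d_p\leq\frac{\mu^{(k)}}{\prod_{i\leq k}(1-\ell_i)}\cdot\frac{p^k}{k!}+o(p^k).$$
On the other hand, the monomials in $x_1,\ldots,x_k$ precede all the other monomials. Those among them that are not in $\ini(\fra_p)$ are therefore linearly independent in the quotient. Since $\nu$ is nondecreasing, we obtain
$$d_p\geq\#\{u\in\Z^k_{\geq0}\mid\nu(u)<p\}\geq\vol\{u\in\R^k_{\geq0}\mid\nu(u)<p\}=\frac{p^k}{k!}\int_{\R^k_{\geq0}}e^{-\nu(u)}du.$$
The lemma follows by letting $p$ go to infinity.
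\end{proof}

We next measure how far $\nu$ is from being linear. By taking a linear function that supports $\nu$ at $\one$ and multiplying it by $c/\nu(\one)\geq1$, we obtain $w\in\R^n$ such that
$$\nu(u)\leq\langle w,u\rangle\quad\text{for all}\quad u\in\R^n_{\geq0}\qquad\text{and}\qquad\sum_iw_i=c.$$
Note that $w_i\geq\nu(e_i)>0$. Let $X=(X_1,\ldots,X_n)$ be a random vector with density $e^{-|u|}$ on $\R^n_{\geq0}$. Writing $\E$ for the expectation, we put
$$\beta:=c-\E\,\nu(X)\geq0.$$

\begin{lem}\label{lem_loss}
For every $j$, we have $v(y_j)\geq w_j-\delta_j$, where the $\delta_j$ are nonnegative and $\sum_j\delta_j\leq(n+1)\beta$. In particular, $\ell_i\leq w_i+(n+1)\beta$ for all $i$.
\end{lem}

\begin{proof}
The function $\delta(u)=\langle w,u\rangle-\nu(u)$ is nonnegative, convex, and homogeneous of degree $1$, and $\E\,\delta(X)=\beta$. If $\delta_j=\delta(\one+e_j)$, then Lemma~\ref{lem_coord} gives $v(y_j)\geq w_j-\delta_j$. The probability measure $u_je^{-|u|}du$ has barycenter $\one+e_j$, hence $\delta_j\leq\E\big(X_j\delta(X)\big)$ by Jensen's inequality. Finally, integrating along rays and using the homogeneity of $\delta$, we get $\E\big(|X|\delta(X)\big)=(n+1)\beta$.
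\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
The last assertion follows from the first, since $\lct(f)\leq n/\mult_0(f)$. Suppose that $c\leq1/(n+4)$ and $c\leq T(f)$. We need to show that $c=T(f)$ and that $f$ is semi-quasihomogeneous, with the given weights. We put
$$\tau_i=\frac{c}{T(f)}\cdot\frac1{1+q_i},\qquad \epsilon_i=\log\frac{1-\tau_i}{\tau_iq_i},\qquad b_i=\log\frac{1-\ell_i}{\tau_iq_i}.$$
By (\ref{eq_convex}), we have $\tau_1\geq\ldots\geq\tau_n>\tau_{n+1}:=0$, and clearly $\sum_i\tau_i=c$. Moreover, $\epsilon_i\geq0$, with equality only if $c=T(f)$.

We use Lemma~\ref{lem_count} twice. First, let $Y_k=(X_1/\tau_1,\ldots,X_k/\tau_k,0,\ldots,0)$. Jensen's inequality gives
$$\int_{\R^k_{\geq0}}e^{-\nu}=\frac{\E\,e^{X_1+\ldots+X_k-\nu(Y_k)}}{\tau_1\cdots\tau_k}\geq\frac{e^{k-\E\,\nu(Y_k)}}{\tau_1\cdots\tau_k}.$$
Since $\mu^{(k)}=q_1\cdots q_k$, we deduce that $\E\,\nu(Y_k)\geq\sum_{i\leq k}(1+b_i)$. We multiply this by $\tau_k-\tau_{k+1}$ and sum over $k$. As $\sum_k(\tau_k-\tau_{k+1})Y_k=X$ and $\nu$ is superadditive, we get $c-\beta\geq\sum_i\tau_i(1+b_i)$, that is,
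\begin{equation}\label{eq_first}
\beta+\sum_i\tau_ib_i\leq0.
\end{equation}
Second, the integral in Lemma~\ref{lem_count} is at least $1/(w_1\cdots w_k)$, hence $\sum_{i\leq k}\big(b_i+\log(\tau_i/w_i)\big)\leq0$ for every $k$. Since $\tau_i\leq c$, the numbers $\rho_i=\tau_i(2c-\tau_i)$ are positive and nonincreasing. Summation by parts thus gives
\begin{equation}\label{eq_second}
\sum_i\rho_i\Big(b_i+\log\frac{\tau_i}{w_i}\Big)\leq0.
\end{equation}

We add $(1-2c)$ times (\ref{eq_first}) to (\ref{eq_second}). The coefficient of $b_i$ in the sum is $\kappa_i:=\tau_i(1-\tau_i)$, and $\sum_i\kappa_i\leq c$. It follows from Lemma~\ref{lem_loss} and the inequality $\ell_i\leq c$ that
$$b_i\geq\epsilon_i+\log\frac{1-w_i}{1-\tau_i}-\frac{(n+1)\beta}{1-c}.$$
Using also $\sum_i(w_i-\tau_i)=0$, we conclude that
\begin{equation}\label{eq_final}
\Big(1-2c-\frac{(n+1)c}{1-c}\Big)\beta+\sum_i\kappa_i\epsilon_i+\sum_i\varphi_i(w_i)\leq0,
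\end{equation}
where
$$\varphi_i(s)=\rho_i\log\frac{\tau_i}{s}+\kappa_i\log\frac{1-s}{1-\tau_i}+2c(s-\tau_i).$$
We have $\varphi_i(\tau_i)=0$ and
$$s(1-s)\varphi_i'(s)=(s-\tau_i)\big(2c(1-s)-\tau_i\big).$$
For $0<s\leq c$, the last factor is at least $c(1-2c)>0$. Therefore $\varphi_i(w_i)\geq0$, with equality only if $w_i=\tau_i$. The coefficient of $\beta$ in (\ref{eq_final}) is equal to $\big(1-(n+4)c+2c^2\big)/(1-c)$, which is positive by our hypothesis. Hence all terms in (\ref{eq_final}) vanish. We thus have $c=T(f)$, $\beta=0$, and $w_i=\tau_i=1/(1+q_i)$ for all $i$.

Lemma~\ref{lem_loss} now gives $v(y_j)\geq w_j$ for all $j$. The divisor $(y_1\cdots y_n=0)$ has simple normal crossings, hence $\sum_jv(y_j)\leq c$. Therefore $v(y_j)=w_j$ for all $j$ and $E$ is a log canonical place of this divisor, so $v$ is the monomial valuation with weights $w_j$. We see that $f$ has weighted order $1$ and Milnor number $\prod_i(1/w_i-1)$. By the theorem of Furuya and Tomari \cite{FT}, this equality holds only if the weighted initial form of $f$ has an isolated singularity.
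\end{proof}

\section{Proof of the general bound}

We first bound the Milnor numbers from below using families of arcs. Let $V=\C[[s]]$. By a \emph{family of arcs} we mean a tuple $x=(x_1,\ldots,x_n)$ of elements of $sV[[z_1,\ldots,z_r]]$, with $r\geq n$. Given positive integers $b_1\geq\ldots\geq b_n$, we say that $x$ has \emph{type} $(b_1,\ldots,b_n)$ if for every $j$, all $j\times j$ minors of $\partial x/\partial z$ are divisible by $s^{b_{n-j+1}+\ldots+b_n}$, and one of them has exactly this order after setting $z=0$.

\begin{lem}\label{lem_arcs}
Let $x$ be a family of arcs of type $(b_1,\ldots,b_n)$ and let $\lambda$ be a positive integer. If all $\frac{\partial f}{\partial x_i}(x)$ are divisible by $s^\lambda$, then $\mu^{(k)}\geq\prod_{i=1}^k(\lambda/b_i)$ for every $k$.
\end{lem}

\begin{proof}
After a general linear change of coordinates on $\C^n$, the restriction of $f$ to $(x_{k+1}=\ldots=x_n=0)$ has Milnor number $\mu^{(k)}$, and for every $j$, a minor of least order at $z=0$ occurs in the last $j$ rows. Let $a=x\vert_{z=0}\in(sV)^n$.

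All derivatives $\partial x_n/\partial z_j$ are divisible by $s^{b_n}$, hence $(x_n-a_n)/s^{b_n}\in V[[z]]$. This series vanishes at $z=0$, and one of its first derivatives at $z=0$ is a unit of $V$. We may therefore take it as the coordinate $z_r$. The last row of $\partial x/\partial z$ is then $(0,\ldots,0,s^{b_n})$. By considering the minors that involve this row, we see that the restriction of $(x_1,\ldots,x_{n-1})$ to $z_r=0$ has type $(b_1,\ldots,b_{n-1})$, again with minors of least order in the last rows. After $n-k$ such steps, we have $x_i=a_i$ for $i>k$, and $(x_1,\ldots,x_k)$ has type $(b_1,\ldots,b_k)$.

Consider the $V$-algebra homomorphism
$$\psi\colon S=V[[\xi_1,\ldots,\xi_k]]\to V[[z]],\qquad\psi(\xi_i)=x_i-a_i.$$
For $i\leq k$, let $g_i=\frac{\partial f}{\partial x_i}\big(a+(\xi,0)\big)\in S$. Then $\psi(g_i)\in(s^\lambda)$ and $\dim_\C S/(s,g_1,\ldots,g_k)=\mu^{(k)}$. Let $I_p$ be the image of $S$ in $V[[z]]/(s^p)$. It is spanned over $\C$ by the images of the products $hs^jg^u$, where $h$ runs over $\mu^{(k)}$ fixed elements and $j+\lambda|u|<p$. Therefore
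$$\dim_\C I_p\leq\frac{\mu^{(k)}}{\lambda^k}\cdot\frac{p^{k+1}}{(k+1)!}+o(p^{k+1}).$$
On the other hand, after $V$-linear changes of the variables $\xi$ and $z$, we have $\psi(\xi_i)\equiv s^{b_i}z_i$ modulo $(z)^2$. The images in $I_p$ of the monomials $s^j\xi^u$, with $j+\sum_ib_iu_i<p$, are then linearly independent, since their terms of lowest degree in $z$ are distinct nonzero monomials. Their number is asymptotic to $p^{k+1}/\big((k+1)!\,b_1\cdots b_k\big)$, and the lemma follows.
\end{proof}

\begin{setup}\label{setup2}
Let $B$ be a closed Milnor ball for $f$ and let $F_t=B\cap f^{-1}(t)$, for small $t>0$. By definition, $\sigma=\sigma(f)$ is the least $\alpha$ such that a term $t^{\alpha-1}(\log t)^j$ appears in the expansion of $\int_{\gamma_t}\omega/df$, for some holomorphic $n$-form $\omega$ and some locally constant family $\gamma_t\in H_{n-1}(F_t)$. We fix such $\omega$ and $\gamma_t$, shrinking $B$ if necessary. Let $\Gamma_t\in H_n(B,F_t)$ be the class with boundary $\gamma_t$. The derivative of $\int_{\Gamma_t}\omega$ is $\pm\int_{\gamma_t}\omega/df$, hence there is $C>0$ such that
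\begin{equation}\label{eq_period}
\Big|\int_{\Gamma_t}\omega\Big|\geq Ct^\sigma\quad\text{for all small}\quad t>0.
\end{equation}
We denote by $U_t$ the compact set consisting of those $x\in B$ with the following property:
\begin{equation}\label{eq_U}
\text{for every $r\in[t,1]$, there is $x'\in B$ with $|x-x'|\leq2r$ and $|\nabla f(x')|\leq3t/r$.}
\end{equation}
The $U_t$ form a semialgebraic family. By taking $r=\sqrt t$, we see that they shrink to the origin when $t\to0$.
\end{setup}

\begin{lem}\label{lem_thimbles}
For small $t>0$, the map $H_n(U_t,U_t\cap F_t)\to H_n(B,F_t)$ is surjective.
\end{lem}

\begin{proof}
Fix a small $t$. Let $g$ be a Morsification of $f$ whose critical values have distinct imaginary parts. We take $g$ as close to $f$ as needed, depending on $t$. In particular, its critical values have absolute value $\leq t$ and $|\nabla f-\nabla g|\leq t$ on $B$.

The gradient flow of ${\rm Re}(g)$ for the Euclidean metric preserves ${\rm Im}(g)$. For each critical point, consider the ascending trajectories issued from it, up to the level ${\rm Re}(g)=t$. Along each of them, the integral of $|\nabla g|$ with respect to arc length is the increase of ${\rm Re}(g)$, hence it is at most $2t$. Since $|\nabla g|$ is bounded below on $B\smallsetminus\frac12B$ by a positive constant independent of $t$, the trajectories stay in the interior of $B$. They sweep out the Lefschetz thimbles over a system of disjoint horizontal segments.

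Let $x$ be a point on a thimble and let $r\in[t,1]$. We follow the trajectory backwards from $x$, for length $r$ or until we reach the critical point. On the way we meet a point $x'$ with $|\nabla g(x')|\leq2t/r$. This point satisfies $|x-x'|\leq r$ and $|\nabla f(x')|\leq3t/r$. It follows that all points of $B$ within distance $t$ of the thimbles lie in $U_t$.

If $g$ is close enough to $f$, then the boundary of each thimble can be joined to $F_t$ by a collar of width $\leq t$. The resulting chains lie in $U_t$, and they give a basis of $H_n(B,F_t)$ by Picard--Lefschetz theory \cite[Chapter~2]{AGV}.
\end{proof}

\begin{lem}\label{lem_chart}
There are a positive integer $N$ and a tuple $x$ of $n$ convergent series in $s\,\C\{s,z_1,\ldots,z_n\}$ with the following properties:
\begin{enumerate}
\item[i)] We have $x(s,z)\in U_{s^N}$ for all small $s>0$ and all small $z\in\R^n$.
\item[ii)] The series $\det(\partial x/\partial z)$ is nonzero, and its order in $s$ is at most $N\sigma$.
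\end{enumerate}
\end{lem}

\begin{proof}
By Hardt's theorem \cite[Theorem~9.3.2]{BCR}, the family $(B,U_t,F_t)$ is semialgebraically trivial over some interval $(0,t_0]$. Using Lemma~\ref{lem_thimbles}, we represent $\Gamma_{t_0}$ by a simplicial chain in a semialgebraic triangulation of $(U_{t_0},U_{t_0}\cap F_{t_0})$, and we transport this chain by the trivialization. Its supports $\Sigma_t\subseteq U_t$ form a bounded semialgebraic set $\Sigma\subseteq\C^n\times\R$ of dimension $n+1$. Stokes' formula holds for semialgebraic chains, hence the integral in (\ref{eq_period}) can be computed on these chains. Writing $dx=dx_1\wedge\ldots\wedge dx_n$, we get $\int_{\Sigma_t}|dx|\geq C't^\sigma$ for some $C'>0$ and all small $t$. Therefore
\begin{equation}\label{eq_diverge}
\int_\Sigma t^{-\sigma-1}|dx\wedge dt|=\infty.
\end{equation}

We take a resolution of the real Zariski closure of $\Sigma$ such that on each component, the function $t$, the squared modulus of the coefficient of $dx\wedge dt$, and the polynomials that describe $\Sigma$ either vanish identically or are simultaneously monomials times units, in suitable local coordinates. By compactness, there is a point on the resolution, with an open coordinate orthant at that point, such that the orthant maps into $\Sigma$ and the integral (\ref{eq_diverge}) diverges on it.

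On this orthant the integrand is a unit times a monomial with real exponents. Hence the exponent of some coordinate $s$ is $\leq-1$, and we may assume that $s>0$ on the orthant. If $t$ and $dx\wedge dt$ have orders $N$ and $K$ along $s=0$, this says that $K-(\sigma+1)N\leq-1$. In particular, $N>0$. We move to a general point of the corresponding face and multiply $s$ by a unit, so that $t=s^N$. Let $z_1,\ldots,z_n$ be the other coordinates, centered at this point. Then i) holds, and $x(0,z)=0$ since the $U_t$ shrink to the origin. The order of $\det(\partial x/\partial z)$ is $K-(N-1)\leq N\sigma$.
\end{proof}

\begin{lem}\label{lem_weights}
There are $w_1\geq\ldots\geq w_n>0$, with $\sum_iw_i\leq\sigma$, such that for every $k$ and every $w\in(0,1)$, we have
$$\mu^{(k)}\geq\prod_{i\leq k,\ w_i<w}\frac{1-w}{w_i}.$$
\end{lem}

\begin{proof}
Let $x$ and $N$ be as in Lemma~\ref{lem_chart} and let $\mathcal K$ be the fraction field of $\C\{z\}$. We define the $w_i$ by requiring that the elementary divisors of $\partial x/\partial z$ over $\mathcal K[[s]]$ be $s^{Nw_1},\ldots,s^{Nw_n}$. Their sum is at most $\sigma$. They do not change if we move the base point $z=0$ slightly, or if we replace $s$ by $s^M$ and $N$ by $NM$.

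It is enough to treat the case when $w$ is rational. For $t=s^N$ and $r=t^w$, we choose $x'$ as in (\ref{eq_U}), as a semialgebraic function of $(x,t)$. We get a bounded subanalytic map $x'(s,z)$. By Puiseux's theorem with parameters \cite{Pawlucki}, after moving the base point and replacing $s$ by a power, $x'$ is given by convergent power series in $(s,z)$. We may also assume that $Nw$ and $\lambda:=N(1-w)$ are integers. The inequalities in (\ref{eq_U}) then give
$$x'\equiv x\pmod{s^{Nw}}\qquad\text{and}\qquad\frac{\partial f}{\partial x_i}(x')\equiv0\pmod{s^\lambda}\quad\text{for all}\quad i.$$

We introduce $n$ new variables $z'$ and put $x''=x'(s,z)+s^\lambda z'$. The series $\frac{\partial f}{\partial x_i}(x'')$ are still divisible by $s^\lambda$. After moving the base point once more, $x''$ has a type $(b_1,\ldots,b_n)$, given by the elementary divisors over $\mathcal K[[s]]$ of the matrix $(\partial x'/\partial z\mid s^\lambda I_n)$. Thus $b_i=\min\{b_i',\lambda\}$, where $\infty\geq b_1'\geq\ldots\geq b_n'$ are the exponents of the elementary divisors of $\partial x'/\partial z$. The latter matrix is congruent to $\partial x/\partial z$ modulo $s^{Nw}$, hence $b_i'=Nw_i$ whenever $w_i<w$. We therefore have $\lambda/b_i\geq1$ for all $i$, and $\lambda/b_i\geq(1-w)/w_i$ if $w_i<w$. The assertion now follows from Lemma~\ref{lem_arcs}.
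\end{proof}

It remains to average these inequalities over $w$.

\begin{proof}[Proof of Theorem~\ref{thm_general}]
We write $\log^+=\max\{\log,0\}$. For $0<w<\frac12$ and $a>0$, we put
$$Q(w)=\Big(\frac{1-w}{w}\Big)^2\quad\text{and}\quad G(w,a)=\begin{cases}\log Q(w),&\text{if }a\geq w;\\[1mm] \log^+\dfrac{a(1-w)}{w^2},&\text{if }a<w.\end{cases}$$
Note that $0\leq G(w,a)\leq\log Q(w)$. By Lemma~\ref{lem_weights}, we have $\sum_{i\leq k}\log\big(Q(w)/q_i\big)\leq\sum_{i\leq k}G(w,w_i)$ for every $k$. Taking $k$ to be the number of $i$ with $q_i<Q(w)$ and using (\ref{eq_convex}), we obtain
\begin{equation}\label{eq_layers}
\sum_{i=1}^n\log^+\frac{Q(w)}{q_i}\leq\sum_{i=1}^nG(w,w_i).
\end{equation}
We integrate (\ref{eq_layers}) over $(0,\frac12)$ against the positive measure $dW$, where $W=w^2(1-w)$. If $q\geq1$, then $Q(w)>q$ precisely when $w<1/(1+\sqrt q)$, and integration by parts gives
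\begin{equation}\label{eq_left}
\int_0^{1/2}\log^+\frac{Q(w)}{q}\,dW=\int_0^{1/(1+\sqrt q)}2w\,dw=\frac1{(1+\sqrt q)^2}.
\end{equation}
Since $\sum_iw_i\leq\sigma$, the first inequality in the theorem follows if we show that
\begin{equation}\label{eq_right}
\int_0^{1/2}G(w,a)\,dW\leq a\quad\text{for every}\quad a>0.
\end{equation}

By (\ref{eq_left}) with $q=1$, this integral is at most $\frac14$, hence we may assume that $a<\frac14$. Let $y>0$ be such that $y^2=a(1-y)$, so that $a<y<\frac25$. We have
$$G(w,a)\leq\log^+\frac{a(1-w)}{w^2}+\chi_{(0,a]}(w)\log\frac1a,$$
where $\chi$ denotes the characteristic function. Integrating by parts, we see that the integral of the first term is
$$\int_0^y\big(2w(1-w)+w^2\big)dw\leq y^2=a-ay.$$
The integral of the second term is at most $a^2\log(1/a)$. This is at most $ay$, because
$$a\log(1/a)\leq\tfrac2e\sqrt a\leq\sqrt{3a/5}\leq y.$$
This proves (\ref{eq_right}). The second inequality in the theorem follows from $1+q_i\geq m$ and
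$$\frac{1+q}{(1+\sqrt q)^2}=1-\frac{2\sqrt q}{(1+\sqrt q)^2}\geq1-\frac2{\sqrt{1+q}}.\qedhere$$
\end{proof}

\section{Examples}

The first example shows that the bound in Theorem~\ref{thm_sharp} is optimal.

\begin{eg}
Let $f=x_1^{a_1}+\ldots+x_n^{a_n}$, with $2\leq a_1\leq\ldots\leq a_n$. We have $\mu^{(k)}=\prod_{i\leq k}(a_i-1)$, hence $q_i=a_i-1$ and $\sigma(f)=\sum_i1/a_i=T(f)$.
\end{eg}

In the second example, our bound gives the correct leading term, while (\ref{eq_Teissier}) is too small by a factor that can be arbitrarily close to $n$.

\begin{eg}
Fix $n$ and an integer $K\geq2$. Let $f=x_1^2g+h$, where $g$ and $h$ are general forms of degrees $d-2$ and $Kd$. Then $f$ is convenient and nondegenerate with respect to its Newton polyhedron. The region below this polyhedron is contained in
$$\{|u|\leq d\}\cup\{u_1\leq2,\ |u|\leq Kd\}.$$
By \cite{Kouchnirenko}, the ideal generated by the $x_i\,\partial f/\partial x_i$ has colength $n!$ times the volume of the region, hence $\mu^{(n)}\leq d^n+2n(Kd)^{n-1}$. Since $q_1=d-1$, it follows from (\ref{eq_convex}) that $q_i=d+O(1)$ for all $i$, when $d\to\infty$. For $d\geq n(n+4)$, Theorem~\ref{thm_sharp} gives
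$$\frac nd\geq\sigma(f)\geq T(f)=\frac nd-O\Big(\frac1{d^2}\Big).$$
On the other hand, every linear subspace of dimension $\geq2$ contains a line in $(x_1=0)$, and $\nabla f$ has order at least $Kd-1$ along this line. Therefore $\theta_i\geq Kd-1$ for $i\geq2$, and the right-hand side of (\ref{eq_Teissier}) is at most $\frac1d\big(1+\frac{n-1}{K}\big)$.
\end{eg}

\end{document}
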